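\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\C{\mathbb C}

\begin{document}

\begin{center}
{\large\bf A FIVE VALUE THEOREM FOR MEROMORPHIC MAPPINGS\\[4pt]
WITHOUT A SET OF IDENTITY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Let $f,g$ be nonconstant meromorphic mappings of $\C^m$ into $\C P^n$, and let $H_1,\dots,H_q$ be hyperplanes such that $f^{-1}(H_j)=g^{-1}(H_j)$ as sets for all $j$. For $n\ge2$, the known theorems which give $f\equiv g$ require in addition either a condition on multiplicities, or that $f=g$ on inverse images of the hyperplanes. We show that for $q\ge10^6n$ generic hyperplanes no additional condition is needed, not even nondegeneracy. The same number works for generic hypersurfaces of any given degree, and on every projective variety of dimension $n$. The order of growth in $n$ is best possible. We also show that if ``generic'' is weakened to ``in general position'', then the statement fails for all $n\ge2$ and all $q$, even for algebraically nondegenerate mappings.
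\end{abstract}

\section{Introduction}

The five value theorem of R. Nevanlinna \cite{Ne} says that a nonconstant meromorphic function on $\C$ is determined by the five sets on which it takes five given values. Multiplicities play no role in it. Its extensions to mappings into $\C P^n$ are of two kinds, and both use more information than these sets.

In the first kind, multiplicities are counted. H. Fujimoto \cite{F1} proved that a linearly nondegenerate mapping is determined by the pull-back divisors of $3n+2$ hyperplanes in general position. For algebraically nondegenerate mappings he lowered this number to $2n+3$, and $2n+2$ generic hyperplanes suffice (see K. Zhou \cite{Zh}).

In the second kind, multiplicities are ignored, but the two mappings are assumed to agree on the inverse images. The following theorem is due to L. Smiley \cite{Sm} for $q\ge3n+2$. G. Dethloff and T. V. Tan \cite{DT} reached $q=[11n/4]$ for large $n$, and the form below is that of Z. Chen and Q. Yan \cite{CY}.

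\begin{theorem}
Let $H_1,\dots,H_q$ $(q\ge2n+3)$ be hyperplanes of $\C P^n$ in general position. Two linearly nondegenerate meromorphic mappings $f,g:\C^m\to\C P^n$ coincide provided that

a) $f^{-1}(H_j)=g^{-1}(H_j)$ for every $j$,

b) $f^{-1}(H_i)\cap f^{-1}(H_j)$ has codimension at least two for $i\ne j$,

c) $f$ and $g$ agree on every $f^{-1}(H_j)$.
\end{theorem}

For $n=1$, condition b) is automatic and c) follows from a). For $n\ge2$, condition c) is a strong hypothesis, since it prescribes the point of $H_j$ through which the mapping passes. The set on which it is imposed is called the set of identity. This set can be made smaller when truncated multiplicities are counted \cite{BST}. Without a set of identity, and with truncated multiplicities, the closest result that we know is the following one of Fujimoto \cite{F2}.

\begin{theorem}
There is an integer $\ell_0$ such that, for seven generic lines $H_j$ in $\C P^2$, two algebraically nondegenerate meromorphic mappings $f,g:\C^m\to\C P^2$ with $\min\{\nu_{(f,H_j)},\ell_0\}=\min\{\nu_{(g,H_j)},\ell_0\}$ for all $j$ are equal.
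\end{theorem}

\noindent For arbitrary $n$ and $q\ge2n+2$, he obtained from such a condition that $f\times g$ is algebraically degenerate.

This leaves open the direct analogue of Nevanlinna's theorem: \emph{does a) alone imply $f\equiv g$ when $q$ is large?} To our knowledge this was not known for any $n\ge2$ and any family of hyperplanes. We answer the question affirmatively for generic hyperplanes, and negatively for hyperplanes which are only in general position.

\begin{theorem}\label{main}
Let $X\subset\C P^M$ be an irreducible projective variety of dimension $n\ge1$, and let $q\ge10^6n$. There is a nonempty Zariski open set $\Omega$ of $q$-tuples of hyperplanes of $\C P^M$ with the following property. If $(H_1,\dots,H_q)\in\Omega$ and $f,g$ are nonconstant meromorphic mappings of $\C^m$ into $X$ such that
$$f^{-1}(H_j)=g^{-1}(H_j)\quad\text{as sets},\qquad 1\le j\le q,$$
then $f\equiv g$.
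\end{theorem}

\noindent Taking for $X$ a Veronese embedding of $\C P^n$, we obtain:

\begin{corollary}\label{cor}
Let $k\ge1$ and $q\ge10^6n$, and let $D_1,\dots,D_q$ be generic hypersurfaces of degree $k$ in $\C P^n$ (for instance, generic hyperplanes). Then a nonconstant meromorphic mapping $f:\C^m\to\C P^n$ is determined by the sets $f^{-1}(D_1),\dots,f^{-1}(D_q)$.
\end{corollary}

\noindent The genericity cannot be dispensed with, whatever the number of hyperplanes:

\begin{theorem}\label{ex}
For all $n\ge2$ and $q\ge1$ there are $q$ hyperplanes of $\C P^n$ in general position and two distinct algebraically nondegenerate holomorphic mappings of $\C$ into $\C P^n$ which satisfy conditions a) and b) of Theorem 1.
\end{theorem}

\noindent{\bf Remark.} 1) The number $q$ in Corollary \ref{cor} has to grow at least linearly. Given $2n+1$ hyperplanes in general position, take the line through the points $H_1\cap\dots\cap H_n$ and $H_{n+1}\cap\dots\cap H_{2n}$. It meets $\bigcup H_j$ in three points, which we call $0,\infty,1$. The mappings $e^z$ and $e^{-z}$ into this line satisfy a). We have not tried to optimize the constant $10^6$, and the proof does not give equations for the complement of $\Omega$.

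2) The uniqueness theorems for hypersurfaces in \cite{DR}, \cite{QA} assume c), and for $n\ge2$ the number of hypersurfaces which they require grows with the degree.

\medskip
Theorem \ref{main} follows from two estimates, whose notation is recalled in Section 2. Throughout the paper we put
$$\delta:=4\sqrt{nq}\,\Big(\log\frac qn\Big)^{3/2}.$$
The function $(\log\rho)^{3/2}/\sqrt\rho$ decreases for $\rho\ge e^3$, and $51<(\log10^6)^{3/2}<52$. Hence
\begin{equation}\label{delta}
10^5n\le\delta\le0.21\,q\qquad\text{for }q\ge10^6n.
\end{equation}

\begin{theorem}\label{est}
For $X$ and $q$ as in Theorem \ref{main}, there is a nonempty Zariski open set $\Omega$ such that the following holds for $(H_1,\dots,H_q)\in\Omega$. Let $f:\C^m\to X$ be a nonconstant meromorphic mapping, and let $J:=\{j:(f,H_j)\not\equiv0\}$. Then $\sharp J\ge q-n$, and:

1) For every meromorphic mapping $g:\C^m\to X$ with $g\not\equiv f$,
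$$\sum_{j\in J}N\big(r,\min\{\nu_{(f,H_j)},\nu_{(g,H_j)}\}\big)\le\delta\big(T_f(r)+T_g(r)\big)+O(1).$$

2) For all $r$ outside a set of finite measure,
$$(\sharp J-2\delta)\,T_f(r)\le\sum_{j\in J}N^{[1]}_{(f,H_j)}(r)+o(T_f(r)).$$
\end{theorem}

We close with some words on the method. It starts from the two ideas of Dethloff and Tan \cite{DT}. Their first idea is to count shared points as zeros of the determinants
\begin{equation}\label{det}
(f,H_i)(g,H_j)-(g,H_i)(f,H_j),
\end{equation}
taken over $q$ pairs in which every hyperplane occurs twice. If c) is not available, this gives 1) with $q/2$ in place of $\delta$, whereas a constant below $q/4$ is needed. We keep $H_i$ fixed and let the other hyperplane in (\ref{det}) run through the coordinate hyperplanes. The resulting determinants are the coordinates of the point where $H_i$ cuts the line through $f$ and $g$. Our auxiliary function is a section of an ample line bundle on the space of lines with $q$ such marked points. Their second idea is to show that the points at which the multiplicities of $f$ and $g$ may differ are rare. Here this is assertion 2), which comes from the same auxiliary function when $g$ is replaced by a derivative of $f$.

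The main new step is the positivity of the line bundle. We prove it for randomly chosen hyperplanes, by showing that a Crofton type formula is approximated from below by a finite sum, uniformly in all points and directions. The use of Vapnik--Chervonenkis theory for such lower bounds is borrowed from the study of smallest singular values of random matrices (see V. Koltchinskii and S. Mendelson \cite{KM}). Passing from one example to the generic case by openness of ampleness is familiar in hyperbolicity problems (see D. Brotbek \cite{Br}). Finally, uniqueness has been deduced from a level one estimate together with a codimension two estimate before, by K. Yamanoi \cite{Ya} for abelian varieties and by P. Corvaja and J. Noguchi \cite{CN} for semi-abelian varieties.

\section{Preliminaries}

Let $\sigma$ be the rotation invariant probability measure on the sphere $S(r)=\{\|z\|=r\}\subset\C^m$. We regard an effective divisor $\nu$ on $\C^m$ as its multiplicity function, and we neglect analytic sets of codimension at least two. Its counting function is
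$$N(r,\nu):=\int_1^r\frac{dt}{t^{2m-1}}\int_{\operatorname{supp}\nu\,\cap\{\|z\|<t\}}\nu\,(dd^c\|z\|^2)^{m-1},$$
where $d^c=\frac{\sqrt{-1}}{4\pi}(\overline\partial-\partial)$, and the inner integral is a sum if $m=1$. For a holomorphic function $\varphi$ we denote by $\nu_\varphi$ its zero divisor, with $\nu_\varphi=+\infty$ if $\varphi\equiv0$. We put $N^{[1]}_\varphi(r):=N(r,\min\{\nu_\varphi,1\})$. For $\varphi\not\equiv0$, Jensen's formula reads
$$N(r,\nu_\varphi)=\int_{S(r)}\log|\varphi|\,\sigma+O(1).$$

We use the same letter for a meromorphic mapping $f:\C^m\to\C P^M$ and for a reduced representation $(f_0,\dots,f_M)$ of it. The characteristic function
$$T_f(r):=\int_{S(r)}\log\|f\|\,\sigma-\int_{S(1)}\log\|f\|\,\sigma\qquad(r>1)$$
is nonnegative, and it tends to infinity if $f$ is nonconstant. If the hyperplane $H$ is given by a linear form $a$ of norm one, we put $(f,H):=a(f)$. The zero set of this function is $f^{-1}(H)$.

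A holomorphic vector function $F\not\equiv0$ defines a meromorphic mapping $[F]$ into a projective space. Let $\nu_F$ be the divisor of common zeros of its components. Jensen's formula gives
\begin{equation}\label{jensen}
T_{[F]}(r)=\int_{S(r)}\log\|F\|\,\sigma-N(r,\nu_F)+O(1).
\end{equation}
Grassmannians of lines are always taken in their Pl\"ucker embeddings. We write $\mathcal O(c_1,\dots,c_s)$ for the usual line bundles on a product of $s$ projective spaces, and for their restrictions.

We shall use the following four known results.

\medskip\noindent{\bf Lemma on the logarithmic derivative} (\cite{Vi}). {\it For a nonconstant meromorphic function $\varphi$ on $\C^m$ and $\partial=\partial/\partial z_k$, one has $\int_{S(r)}\log^+|\partial\varphi/\varphi|\,\sigma=o(T_\varphi(r))$ outside a set of finite measure.}

\medskip\noindent{\bf Openness of ampleness} (\cite[Theorem 1.2.17]{La}). {\it Let $\mathcal Y\to S$ be a proper morphism of schemes, and $\mathcal L$ a line bundle on $\mathcal Y$. The set of $s\in S$ such that $\mathcal L$ is ample on the fibre over $s$ is Zariski open.}

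\medskip\noindent{\bf Warren's Theorem} (\cite{Wa}). {\it Let $s\ge p$. The signs of $s$ real polynomials of degree at most $D$ on $\mathbb R^p$ form at most $(4eDs/p)^p$ different vectors of $\{+,-\}^s$.}

\medskip\noindent The same bound holds for the number of patterns formed by the alternatives ``$>0$'' and ``$\le0$''. To see this, choose one point for each pattern and subtract a small positive constant from all the polynomials.

\medskip\noindent{\bf Relative Vapnik--Chervonenkis inequality} (\cite{AS}; a full proof is in \cite{CGM}). {\it Let $\mathcal A$ be a countable family of measurable sets in a space with probability measure $\mathbf P$. Suppose that $\mathcal A$ cuts out at most $\Pi$ different subsets from any set of $2q$ points. Let $a_1,\dots,a_q$ be independent with law $\mathbf P$, and let $\varepsilon>0$. With probability at least $1-4\Pi e^{-q\varepsilon^2/4}$,}
$$\frac1q\,\sharp\{j:a_j\in A\}\ge\mathbf P(A)-\varepsilon\sqrt{\mathbf P(A)}\qquad\text{\it for all }A\in\mathcal A.$$

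\section{Proof of Theorems \ref{main} and \ref{est}}

We fix $q\ge10^6n$ and put
$$V:=\C^{2n+2},\qquad\rho:=q/n,\qquad d:=[\delta]-3n,$$
where $[\delta]$ is the integer part. By (\ref{delta}),
\begin{equation}\label{d}
3.8\sqrt{nq}\,(\log\rho)^{3/2}\le d\le\delta-2n-1.
\end{equation}

Let $\Theta$ be the set of all $\theta=(u,v,b,c)\in V^4$ such that $u,v$ are orthonormal, $b$ and $c$ are orthogonal to both $u$ and $v$, and $\|b\|^2+\|c\|^2=1$. For $\theta\in\Theta$ and a linear form $a\in V^*$, put
$$Q:=|a(u)|^2+|a(v)|^2,\qquad w:=a(u)c-a(v)b,\qquad K_\theta(a):=\frac{\|w\|^2}{Q}+\frac{|a(w)|^2}{Q^2},$$
with $K_\theta(a):=0$ if $Q=0$. As we shall see, $K_\theta(a)$ is the squared speed of the point in which a moving line meets the hyperplane $a=0$. We need four lemmas.

\begin{lemma}\label{random}
There are $a_1,\dots,a_q\in V^*$, any $2n+2$ of them linearly independent, such that
$$\sum_{j=1}^qK_\theta(a_j)\ge q-d$$
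for every $\theta\in\Theta$ for which no $a_j$ vanishes at both $u$ and $v$.
\end{lemma}

\noindent{\bf Proof.} Let $\mathbf P$ be the standard complex Gaussian measure on $V^*$, so that $\mathbf E|a(x)|^2=\|x\|^2$.

We first determine the law of $K_\theta$ for fixed $\theta$. The number $Q$, the unit vector $(a(u),a(v))/\sqrt Q$, and the restriction of $a$ to $\{u,v\}^\perp$ are independent. Moreover $Q$ has density $se^{-s}$ on $(0,\infty)$, and the unit vector is uniformly distributed. The quantity $W:=\|w\|^2/Q$ is the value at this unit vector of a nonnegative Hermitian form of trace one. Hence $W=\lambda S+(1-\lambda)(1-S)$, where $\lambda\in[0,1]$ is a constant and $S$ is uniform on $[0,1]$. It follows that $\mathbf EW=1/2$ and, by convexity, $\mathbf EW^2\le1/3$.

Given $a(u)$ and $a(v)$, the variable $|a(w)|^2$ has the law of $\|w\|^2Z$, where $Z$ is exponential with mean one. So $K_\theta$ has the law of $WR$, where $R:=1+Z/Q$ and $W,Q,Z$ are independent. For $t\ge1$,
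$$\mathbf P(R>t)=\int_0^\infty e^{-(t-1)s}se^{-s}\,ds=t^{-2},$$
and thus $\mathbf ER=2$. Put $F_\theta(t):=\mathbf P(K_\theta>t)$ and $\gamma:=1/\sqrt3$. We have shown that
\begin{equation}\label{law}
\int_0^\infty F_\theta(t)\,dt=1,\qquad F_\theta(t)\le\min\{1,\gamma^2/t^2\}.
\end{equation}

Next, let $\Theta_0$ be a countable dense subset of $\Theta$. Let $\mathcal A$ consist of the sets
$$\{a:K_\theta(a)>t\}=\{a:Q\|w\|^2+|a(w)|^2-tQ^2>0\}$$
with $\theta\in\Theta_0$ and $t>0$ rational. For fixed $a$, the last expression is a real polynomial of degree at most $6$ in the $16n+17$ real coordinates of $(\theta,t)$. We view it as a polynomial in $33n$ variables. By Warren's Theorem we may take
$$\Pi=\Big(\frac{48eq}{33n}\Big)^{33n}\le(4\rho)^{33n}.$$
Put $\varepsilon:=13\sqrt{(\log\rho)/\rho}<1$. Then $q\varepsilon^2/4\ge42n\log\rho$, so that
$$4\Pi e^{-q\varepsilon^2/4}\le4^{34n}\rho^{-9n}<1.$$
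The condition of linear independence holds almost surely. So there are $a_1,\dots,a_q$ which satisfy it and for which
$$\frac1q\,\sharp\{j:K_\theta(a_j)>t\}\ge F_\theta(t)-\varepsilon\sqrt{F_\theta(t)}$$
for all $\theta\in\Theta_0$ and all rational $t>0$. By right continuity this holds for all $t>0$. We integrate over $0<t<\gamma/\varepsilon$ and use (\ref{law}):
$$\frac1q\sum_{j=1}^qK_\theta(a_j)\ge(1-\gamma\varepsilon)-\varepsilon\Big(\gamma+\gamma\log\frac1\varepsilon\Big)=1-\gamma\varepsilon\Big(2+\log\frac1\varepsilon\Big).$$
Since $13>e^2$, we have $2+\log(1/\varepsilon)\le\frac12\log\rho$. Since $13\gamma/2<3.8$, the assertion for $\theta\in\Theta_0$ follows from (\ref{d}). The sum is continuous on the open subset of $\Theta$ described in the lemma, and this completes the proof.\hfill$\Box$

\medskip
We denote the forms of Lemma \ref{random} by $a_1^0,\dots,a_q^0$. Let $G_0$ be the Grassmannian of lines in $P(V)$, and put
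$$Y_0:=\{(\ell,y_1,\dots,y_q)\in G_0\times P(V)^q:\ y_j\in\ell,\ a^0_j(y_j)=0\text{ for all }j\}.$$

\begin{lemma}\label{nef}
The line bundle $\mathcal O(d-q,1,\dots,1)$ is nef on $Y_0$.
\end{lemma}

\noindent{\bf Proof.} We begin with the local structure of $Y_0$. Let $\ell_0\in G_0$. The forms $a_j^0$ which vanish on $\ell_0$ lie in a space of dimension $2n$, so they are linearly independent. Choose coordinates on $V$ such that $\ell_0=\{x_2=\dots=x_{2n+1}=0\}$ and these forms are among $x_2,\dots,x_{2n+1}$. The lines near $\ell_0$ are given by $x_i=\alpha_ix_0+\beta_ix_1$ $(i\ge2)$, and the $\alpha_i,\beta_i$ are local coordinates on $G_0$.

If $a_j^0$ does not vanish on $\ell_0$, then $y_j$ is a holomorphic function of $\ell$ near $\ell_0$. If $a_j^0=x_i$, then $y_j$ is given by a point $(x_0:x_1)$ with $\alpha_ix_0+\beta_ix_1=0$. This equation defines the blow-up of the $(\alpha_i,\beta_i)$-plane at the origin. Thus $Y_0$ is locally a product of such blow-ups and of an affine space. In particular $Y_0$ is smooth, and the open set $Y_0'$ on which no $a_j^0$ vanishes on $\ell$ is dense. The projection identifies $Y_0'$ with an open subset of $G_0$.

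We use the Fubini--Study metrics, for which a curve $[F(z)]$ has squared speed $\|F\wedge F'\|^2/\|F\|^4$. With the induced metric, the curvature of our line bundle is a positive multiple of the smooth form
$$\omega:=\sum_{j=1}^qy_j^*\omega_{FS}-(q-d)\,\ell^*\omega_{FS}.$$
Every unit tangent vector of $G_0$ is the velocity at $z=0$ of a curve $\ell(z)=[(u+zb)\wedge(v+zc)]$ with $\theta=(u,v,b,c)\in\Theta$. If a form $a$ does not vanish on $\ell(0)$, then $\ell(z)$ meets the hyperplane $a=0$ in the point
$$y(z)=a(u+zb)(v+zc)-a(v+zc)(u+zb).$$
At $z=0$ we have $\|y\|^2=Q$ and $y'=a(b)v-a(c)u+w$, so that
$$y\wedge y'=a(w)\,u\wedge v+y\wedge w.$$
As $w$ is orthogonal to $u$ and $v$, we get $\|y\wedge y'\|^2=|a(w)|^2+Q\|w\|^2$. Hence the squared speed of $[y(z)]$ at $z=0$ is $K_\theta(a)$.

By Lemma \ref{random}, $\omega\ge0$ on $Y_0'$. By continuity, $\omega\ge0$ on $Y_0$. So the line bundle has nonnegative degree on every curve.\hfill$\Box$

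\medskip
We now turn to $X\subset\C P^M$. Let $G$ be the Grassmannian of lines in $\C P^M$. Let $B\subset X\times X\times G$ be the closure of the set of triples $(x,x',\ell)$ such that $x\ne x'$ and $\ell$ is the line through $x$ and $x'$. For a $q$-tuple $\mathbf a=(a_1,\dots,a_q)$ of linear forms on $\C^{M+1}$, put
$$Y_{\mathbf a}:=\{(x,x',\ell,y_1,\dots,y_q)\in B\times(\C P^M)^q:\ y_j\in\ell,\ a_j(y_j)=0\text{ for all }j\}.$$
On $B\times(\C P^M)^q$ we consider the line bundles
$$\mathcal N:=\mathcal O(0,0,d-q,1,\dots,1),\qquad\mathcal L:=\mathcal N^{\otimes(q+2)}\otimes\mathcal O(1,1,1,1,\dots,1).$$

\begin{lemma}\label{ample}
There is a nonempty Zariski open set $\Omega$ of $q$-tuples of hyperplanes $H_j=\{a_j=0\}$ for which

i) $\mathcal L$ is ample on $Y_{\mathbf a}$,

ii) no point of $X$ lies on more than $n$ of the $H_j$.
\end{lemma}

\noindent{\bf Proof.} Condition ii) holds on a nonempty Zariski open set, because $\dim X=n$. The $Y_{\mathbf a}$ are the fibres of a projective morphism onto the affine space of all $\mathbf a$, and they do not change when the $a_j$ are multiplied by nonzero constants. By openness of ampleness, it is enough to find one $\mathbf a$ which satisfies i).

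Since $\dim B=2n$, the union $\Sigma$ of the lines $\ell$ occurring in $B$ is a projective variety of dimension at most $2n+1$. So there is a linear map $\pi:\C^{M+1}\to V$ with $P(\ker\pi)\cap\Sigma=\emptyset$. Indeed, we can take any injection if $M\le2n+1$, and a generic surjection otherwise. Put $a_j:=a_j^0\circ\pi$. Then
$$(x,x',\ell,y_1,\dots,y_q)\longmapsto(\pi(\ell),\pi(y_1),\dots,\pi(y_q))$$
is a morphism $Y_{\mathbf a}\to Y_0$. On each factor it is given by linear forms without common zeros, so it pulls the line bundle of Lemma \ref{nef} back to $\mathcal N$. Hence $\mathcal N$ is nef on $Y_{\mathbf a}$. Being the product of a nef and an ample line bundle, $\mathcal L$ is ample on $Y_{\mathbf a}$.\hfill$\Box$

\medskip
For the rest of this section we fix $(H_1,\dots,H_q)\in\Omega$, with $\|a_j\|=1$. For a meromorphic mapping $f:\C^m\to X$ we define $J$ as in Theorem \ref{est}. By ii), $\sharp J\ge q-n$.

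Let $h:\C^m\to\C^{M+1}$ be holomorphic with $f\wedge h\not\equiv0$, and put
$$\xi:=f\wedge h,\qquad\eta_j:=a_j(f)\,h-a_j(h)\,f\quad(j\in J).$$
When $h=g$, the components of $\eta_j$ are determinants of the type (\ref{det}). The vector $\eta_j$ is the contraction of $\xi$ with $a_j$, and
\begin{equation}\label{eta}
f\wedge\eta_j=(f,H_j)\,\xi,\qquad\|\eta_j\|\le\|\xi\|,\qquad\nu_{\eta_j}\ge\nu_\xi.
\end{equation}
In particular $\eta_j\not\equiv0$.

\begin{lemma}\label{count}
Let $f,h$ be as above, and let $g:\C^m\to X$ be a meromorphic mapping such that $(f,g,[\xi])$ takes its values in $B$. Let $U(r)$ be a function with
$$T_f(r)+T_g(r)\le U(r)+O(1),\qquad\int_{S(r)}\log\|\xi\|\,\sigma\le U(r)+O(1).$$
Let $\kappa_j$ $(j\in J)$ be effective divisors with $\kappa_j\le\nu_{\eta_j}$ and $\kappa_j\le\nu_{(f,H_j)}$. Then
$$\sum_{j\in J}\Big(N(r,\kappa_j)+\int_{S(r)}\log\frac{\|\xi\|}{\|\eta_j\|}\,\sigma\Big)+n\Big(U(r)-\int_{S(r)}\log\|\xi\|\,\sigma\Big)\le\delta\,U(r)+O(1).$$
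\end{lemma}

\noindent{\bf Proof.} Put $\ell:=[\xi]$. Put $y_j:=[\eta_j]$ for $j\in J$, and $y_j:=f$ for $j\notin J$. Then $\Phi:=(f,g,\ell,y_1,\dots,y_q)$ takes its values in $Y_{\mathbf a}$. By (\ref{jensen}) and (\ref{eta}), each of the $q+2$ nonnegative functions
\begin{equation}\label{list}
T_f+T_g,\quad T_\ell,\quad T_{y_1},\ \dots,\ T_{y_q}
\end{equation}
is at most $U+O(1)$.

Write $\Phi=(\Phi_1,\dots,\Phi_{q+3})$ and $\mathcal L=\mathcal O(c_1,\dots,c_{q+3})$. By i), some power $\mathcal L^{\otimes k}$, $k\ge1$, has a section $s$ on $Y_{\mathbf a}$ which does not vanish identically on the image of $\Phi$. We regard $s$ as a regular function of nonzero vectors $w_1,\dots,w_{q+3}$ representing a point of $Y_{\mathbf a}$, homogeneous of degree $kc_i$ in $w_i$. By compactness, $|s|\le C\prod\|w_i\|^{kc_i}$. Substituting reduced representations of the $\Phi_i$, we obtain the auxiliary function $s(\Phi)\not\equiv0$. It is holomorphic outside an analytic set of codimension at least two, hence on all of $\C^m$. By Jensen's formula,
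$$0\le N(r,\nu_{s(\Phi)})\le k\sum_ic_iT_{\Phi_i}(r)+O(1).$$
Written out, this says that
$$(q+2)\Big((q-d)T_\ell-\sum_{j=1}^qT_{y_j}\Big)\le T_f+T_g+T_\ell+\sum_{j=1}^qT_{y_j}+O(1).$$
With the bound for the functions (\ref{list}), we get $\sum_{j=1}^q(T_\ell-T_{y_j})\le(d+1)U+O(1)$. There are at most $n$ terms with $j\notin J$, and each of them is at least $-U-O(1)$. Therefore, by (\ref{d}),
\begin{equation}\label{key}
\sum_{j\in J}(T_\ell-T_{y_j})+n(U-T_\ell)\le(d+2n+1)U+O(1)\le\delta U+O(1).
\end{equation}

By (\ref{jensen}),
\begin{align*}
T_\ell-T_{y_j}&=\int_{S(r)}\log\frac{\|\xi\|}{\|\eta_j\|}\,\sigma+N(r,\nu_{\eta_j}-\nu_\xi)+O(1)\qquad(j\in J),\\
U-T_\ell&=U-\int_{S(r)}\log\|\xi\|\,\sigma+N(r,\nu_\xi)+O(1).
\end{align*}
By ii), at a point where $f$ is holomorphic at most $n$ of the $\kappa_j$ are nonzero. Since $\kappa_j\le(\nu_{\eta_j}-\nu_\xi)+\nu_\xi$, and both summands are nonnegative, we have
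$$\sum_{j\in J}\kappa_j\le\sum_{j\in J}(\nu_{\eta_j}-\nu_\xi)+n\,\nu_\xi.$$
The lemma follows by inserting these relations in (\ref{key}).\hfill$\Box$

\bigskip\noindent{\bf Proof of Theorem \ref{est}.} We take $\Omega$ from Lemma \ref{ample}.

1) Let $h$ be a reduced representation of $g$. Then $\xi\not\equiv0$, because $f\not\equiv g$. Clearly $(f,g,[\xi])$ takes its values in $B$, and $\|\xi\|\le\|f\|\,\|g\|$. Since $\eta_j=(f,H_j)g-(g,H_j)f$, Lemma \ref{count} applies with
$$U=T_f+T_g,\qquad\kappa_j=\min\{\nu_{(f,H_j)},\nu_{(g,H_j)}\}.$$
On the left side of its conclusion, the terms other than the $N(r,\kappa_j)$ are bounded from below. This gives 1).

2) As $f$ is nonconstant, there is a partial derivative $\partial=\partial/\partial z_k$ with $f\wedge\partial f\not\equiv0$. We take $h=\partial f$ and $g=f$. Let $e_k$ be the $k$-th unit vector of $\C^m$. If $\xi(z)\ne0$, then $(f(z),f(z),[\xi(z)])$ is the limit as $t\to0$ of
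$$\big(f(z),\ f(z+te_k),\ [f(z)\wedge f(z+te_k)]\big),$$
so it belongs to $B$. Since $\eta_j=(f,H_j)\,\partial f-\partial(f,H_j)\,f$, we may take
$$\kappa_j=\nu_{(f,H_j)}-\min\{\nu_{(f,H_j)},1\}.$$

For $j\in J$ and $f_i\not\equiv0$, let $\varphi_{ij}:=f_i/(f,H_j)$, and put $\Lambda:=1+\sum_{i,j}|\partial\varphi_{ij}/\varphi_{ij}|$. The $i$-th component of $\eta_j$ is $(f,H_j)f_i\,\partial\varphi_{ij}/\varphi_{ij}$, or zero if $f_i\equiv0$. Together with (\ref{eta}) this gives
\begin{equation}\label{Lambda}
\|\eta_j\|\le\Lambda\,|(f,H_j)|\,\|f\|,\qquad\|\xi\|\le\Lambda\|f\|^2.
\end{equation}
Hence Lemma \ref{count} applies with $U(r):=\int_{S(r)}\log(\Lambda\|f\|^2)\,\sigma$. We have $T_{\varphi_{ij}}\le T_f+O(1)$. So the lemma on the logarithmic derivative gives $U=2T_f+o(T_f)$ outside a set of finite measure.

By (\ref{Lambda}), for $j\in J$,
$$\log\frac{\|f\|}{|(f,H_j)|}\le\log\frac{\|\xi\|}{\|\eta_j\|}+\log\frac{\Lambda\|f\|^2}{\|\xi\|},$$
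and both terms on the right are nonnegative. By ii) and the compactness of $X$, there is a constant which, at any given point, is exceeded by the left side for at most $n$ indices $j$. Hence
$$\sum_{j\in J}\log\frac{\|f\|}{|(f,H_j)|}\le\sum_{j\in J}\log\frac{\|\xi\|}{\|\eta_j\|}+n\log\frac{\Lambda\|f\|^2}{\|\xi\|}+O(1).$$
On the other hand, Jensen's formula gives
$$T_f(r)-N^{[1]}_{(f,H_j)}(r)=N(r,\kappa_j)+\int_{S(r)}\log\frac{\|f\|}{|(f,H_j)|}\,\sigma+O(1).$$
Summing over $j\in J$ and applying Lemma \ref{count}, we obtain
$$\sum_{j\in J}\big(T_f(r)-N^{[1]}_{(f,H_j)}(r)\big)\le\delta\,U(r)+O(1)=2\delta\,T_f(r)+o(T_f(r))$$
outside a set of finite measure. This is 2).\hfill$\Box$

\bigskip\noindent{\bf Proof of Theorem \ref{main}.} Let $\Omega$ be as in Theorem \ref{est}, and suppose that $f\not\equiv g$. The two mappings have the same inverse images, so they have the same set $J$, and for $j\in J$
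$$N^{[1]}_{(f,H_j)}(r)=N^{[1]}_{(g,H_j)}(r)\le N\big(r,\min\{\nu_{(f,H_j)},\nu_{(g,H_j)}\}\big).$$
Put $T:=T_f+T_g$. We add assertion 2) for $f$ to assertion 2) for $g$, and then use assertion 1). Outside a set of finite measure this gives
$$(q-n-2\delta)\,T(r)\le2\sum_{j\in J}N^{[1]}_{(f,H_j)}(r)+o(T(r))\le2\delta\,T(r)+o(T(r)).$$
Hence $q\le4\delta+n$. But $4\delta+n<0.85\,q$ by (\ref{delta}). This contradiction shows that $f\equiv g$.\hfill$\Box$

\section{Proof of Theorem \ref{ex}}

We identify $\C P^n$ with the space of nonzero polynomials $P(s)$ of degree at most $n$, up to constant factors. By Vandermonde's determinant, the hyperplanes
$$H_j:=\{P:P(e^j)=0\},\qquad1\le j\le q,$$
are in general position.

Choose positive numbers $\lambda_1,\dots,\lambda_n$ which are linearly independent over $\mathbb Q$, and put $x_i(z):=e^{\lambda_iz}$. The functions $z,x_1,\dots,x_n$ are algebraically independent over $\C$. The set $E_{ij}:=\{z:x_i(z)=e^j\}$ is closed and discrete, and it lies on the line $\operatorname{Re}z=j/\lambda_i$. These $nq$ lines are distinct. By the classical interpolation theorem, there is an entire function $\tau_0$ which equals $e^j$ on $E_{ij}$ for all $i,j$. The function
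$$\tau_1:=\tau_0+z\prod_{i,j}(x_i-e^j)$$
has the same property. Since $\tau_1-\tau_0$ is transcendental over $\C(x_1,\dots,x_n)$, so is at least one of $\tau_0,\tau_1$. We call that function $\tau$, and define
$$f(z):=\big(s-\tau(z)\big)\prod_{i=1}^{n-1}\big(s-x_i(z)\big),\qquad g(z):=\big(s-\tau(z)\big)\prod_{i=2}^{n}\big(s-x_i(z)\big).$$

These polynomials are monic, so they define holomorphic mappings of $\C$ into $\C P^n$. They are distinct, because $n\ge2$ and $x_1\not\equiv x_n$. The $n$ roots of each polynomial are algebraically independent, and therefore so are their elementary symmetric functions. Thus $f$ and $g$ are algebraically nondegenerate. Finally $E_{ij}\subset\tau^{-1}(e^j)$ for all $i$, so that
$$f^{-1}(H_j)=\tau^{-1}(e^j)=g^{-1}(H_j),\qquad1\le j\le q.$$
These sets are pairwise disjoint. Hence a) and b) hold.\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AS} M. Anthony and J. Shawe-Taylor, A result of Vapnik with applications, Discrete Appl. Math. 47 (1993), 207--217.

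\bibitem{Br} D. Brotbek, On the hyperbolicity of general hypersurfaces, Publ. Math. IH\'ES 126 (2017), 1--34.

\bibitem{BST} K. T. Bui, D. Q. Si and V. T. Tran, A uniqueness theorem for meromorphic mappings with a small set of identity, Kodai Math. J. 31 (2008), 404--413.

\bibitem{CY} Z. Chen and Q. Yan, Uniqueness theorem of meromorphic mappings into $P^N(\C)$ sharing $2N+3$ hyperplanes regardless of multiplicities, Internat. J. Math. 20 (2009), 717--726.

\bibitem{CGM} C. Cortes, S. Greenberg and M. Mohri, Relative deviation learning bounds and generalization with unbounded loss functions, Ann. Math. Artif. Intell. 85 (2019), 45--70; Theorem 5 in arXiv:1310.5796.

\bibitem{CN} P. Corvaja and J. Noguchi, A new unicity theorem and Erd\H{o}s' problem for polarized semi-abelian varieties, Math. Ann. 353 (2012), 439--464.

\bibitem{DT} G. Dethloff and T. V. Tan, Uniqueness theorems for meromorphic mappings with few hyperplanes, Bull. Sci. Math. 133 (2009), 501--514; arXiv:0711.1720.

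\bibitem{DR} M. Dulock and M. Ru, A uniqueness theorem for holomorphic curves sharing hypersurfaces, Complex Var. Elliptic Equ. 53 (2008), 797--802.

\bibitem{F1} H. Fujimoto, The uniqueness problem of meromorphic maps into the complex projective space, Nagoya Math. J. 58 (1975), 1--23.

\bibitem{F2} H. Fujimoto, Uniqueness problem with truncated multiplicities in value distribution theory, II, Nagoya Math. J. 155 (1999), 161--188.

\bibitem{KM} V. Koltchinskii and S. Mendelson, Bounding the smallest singular value of a random matrix without concentration, Int. Math. Res. Not. (2015), 12991--13008.

\bibitem{La} R. Lazarsfeld, Positivity in Algebraic Geometry I, Springer, 2004.

\bibitem{Ne} R. Nevanlinna, Einige Eindeutigkeitss\"atze in der Theorie der meromorphen Funktionen, Acta Math. 48 (1926), 367--391.

\bibitem{QA} S. D. Quang and D. P. An, Second main theorem and unicity of meromorphic mappings for hypersurfaces in projective varieties, Acta Math. Vietnam. 42 (2017), 455--470.

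\bibitem{Sm} L. Smiley, Geometric conditions for unicity of holomorphic curves, Contemp. Math. 25 (1983), 149--154.

\bibitem{Vi} A. Vitter, The lemma of the logarithmic derivative in several complex variables, Duke Math. J. 44 (1977), 89--104.

\bibitem{Wa} H. E. Warren, Lower bounds for approximation by nonlinear manifolds, Trans. Amer. Math. Soc. 133 (1968), 167--178.

\bibitem{Ya} K. Yamanoi, Holomorphic curves in abelian varieties and intersections with higher codimensional subvarieties, Forum Math. 16 (2004), 749--788.

\bibitem{Zh} K. Zhou, A uniqueness theorem for meromorphic maps into $\mathbb P^n$ with generic $(2n+2)$ hyperplanes, arXiv:2308.01325.

\end{thebibliography}

\end{document}
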